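\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{main}{Main Theorem}
\newtheorem*{mres}{Main Result}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sparse Root Multiplicities in Codimension Two]
{Jacobian Curves and Sparse Root Multiplicities in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isolated torus root of two bivariate polynomials with five
monomials in all has multiplicity at most $7$, and that $7$ is attained. This
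settles the first open case of the problem of bounding root multiplicities by
the number of monomials. Since five monomials allow $8$ positive roots, the
sharp real and local fewnomial bounds are different, although they agree in one
variable and for circuits. Our upper bound is the case $n=2$ of the bound
$n(3n+1)/2$ for $n\geq 2$ polynomials in $n$ variables with $n+3$ monomials.

We also confirm a conjecture of Bihan, Dickenstein, and Forsg{\aa}rd on the
multiplicity of a system supported on the moment curve. In dimension two and in
codimension two we answer their question on splitting this multiple root into
positive roots.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
We study how large the multiplicity of a root of a polynomial system can be when
only the number of monomials is known. In one variable the answer is a lemma of
Haj\'os \cite{hajos}: a nonzero root of a polynomial with $t$ terms has
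multiplicity at most $t-1$. Gabrielov \cite{gab} found the first bound in
several variables. The subject has since been taken up in connection with
algebraic complexity \cite{ks} and with the real theory of fewnomials
\cite{bdf,mousseau}.

First we fix some notation. Let $F=(f_1,\ldots,f_n)$ be a system of Laurent
polynomials in $x_1,\ldots,x_n$ with complex coefficients. We say that $F$ is of
{\em type $(n,m)$} if all of its exponent vectors lie in one set of $n+m+1$
points of $\Z^n$. The number $m$ is called the {\em codimension}. The
{\em multiplicity} of an isolated root $\zeta\in(\C^*)^n$ is the dimension over
$\C$ of the local ring at $\zeta$ modulo $\langle F\rangle$. We write $\bone$
for the point $(1,\ldots,1)$.

\begin{dfn}
Let $M(n,m)$ be the largest multiplicity of an isolated root in $(\C^*)^n$ of a
system of type $(n,m)$. Let $\Xi(n,m)$ be the largest number of nondegenerate
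roots in $\R^n_{>0}$ of a real system of type $(n,m)$.
\end{dfn}

Haj\'os' lemma and Descartes' rule give $M(1,m)=\Xi(1,m)=m+1$. For circuits one
has $M(n,1)=\Xi(n,1)=n+1$ \cite{bihancircuit,bdf}. In general, with $N=n+m+1$,
\begin{equation}
\label{eq:known}
\binom{n+m}{n}\;\leq\; M(n,m)\;\leq\; 2^{\binom{N}{2}}(n+1)^N .
\end{equation}
The upper bound is Gabrielov's, and the lower bound is due to Bihan,
Dickenstein, and Forsg{\aa}rd \cite{bdf}. These authors also obtained the bound
$(n+m)^{\min\{n,m\}}$ under Newton nondegeneracy hypotheses, and they asked how
multiplicities are related to numbers of positive roots
\cite[Question 1.1]{bdf}.

The first case not covered by the exact formulae is $n=m=2$, that is, two
equations in two unknowns with five monomials. There \eqref{eq:known} reads
$6\leq M(2,2)\leq 248832$. Mousseau \cite{mousseau} singled out this case as the
first open one and solved the subcase of two trinomials. The largest
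multiplicity for two trinomials is $5$, which is again the largest number of
positive roots \cite{haas,lrw}. On the real side, the estimates
$7\leq\Xi(2,2)\leq 15$ of \cite{elhilany,bs} were very recently replaced by the
exact value $\Xi(2,2)=8$, due to Wang and Wang \cite{ww}.

\begin{mres}
We will show that $M(2,2)=7$, and bound $M(n,2)$ for every $n$ to within a
factor of $3$. We will also find the exact multiplicity of the system behind the
lower bound in \eqref{eq:known}, and split its multiple root completely into
positive roots when $n=2$ or $m=2$.
\end{mres}

Precise statements are given in the next section. Section \ref{sec:examples}
exhibits a root of multiplicity $7$, and section \ref{sec:back} collects the
tools we need. The heart of the paper is theorem \ref{thm:key} of section
\ref{sec:jac}, which compares a local Riemann--Hurwitz count with a global Chern
class count. The proofs are completed in section \ref{sec:proofs}.

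\section{Summary of Our Main Results}
\label{sec:sum}

\subsection{Multiplicity Bounds}
Our first result is exact.

\begin{main}
\label{main:seven}
We have $M(2,2)=7$. That is, an isolated root in $(\C^*)^2$ of two Laurent
polynomials with at most five monomials in all has multiplicity at most $7$, and
the system
\begin{equation}
\label{eq:seven}
\begin{aligned}
f_1&=7x^5y+7x^5-10x^2y^2-2y^5-2y,\\
f_2&=4x^5y-4x^5-y^5+y
\end{aligned}
\end{equation}
has a root of multiplicity $7$ at $(1,1)$.
\end{main}

Together with \cite{ww}, this rules out the two simplest guesses suggested by
the cases $n=1$ and $m=1$. In particular, the relation asked for in
\cite[Question 1.1]{bdf} cannot be equality of the two sharp bounds.

\begin{cor}
Neither $M(n,m)=\binom{n+m}{n}$ nor $M(n,m)=\Xi(n,m)$ holds in general. For
$n=m=2$ the numbers $\binom{n+m}{n}$, $M(n,m)$, and $\Xi(n,m)$ are $6$, $7$, and
$8$. \qed
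\end{cor}

The upper bound in Main Theorem \ref{main:seven} extends to any number of
variables.

\begin{main}
\label{main:bound}
For all $n\geq 2$ we have $M(n,2)\leq n(3n+1)/2$.
\end{main}

\noindent
No genericity or nondegeneracy is assumed. By \eqref{eq:known}, the bound is less
than three times the true value. We do not know the exact value of $M(n,2)$ for
any $n\geq 3$.

\begin{rem}
A bound polynomial in $n$ can also be obtained by applying the general Pfaffian
estimates of \cite{gab} to the Gale dual of $F$. The point of Main Theorem
\ref{main:bound} is that it is small enough to be attained when $n=2$. Our proof
does not use the integrality of the exponents, so it applies to exponential sums
as well.
\end{rem}

\subsection{The System on the Moment Curve}
For $k\geq 0$ let
\[ f_{k,n}:=\sum_{j=0}^k(-1)^j\binom{k}{j}x_1^{j}x_2^{j^2}\cdots x_n^{j^n}, \]
and let $F_{n,m}:=(f_{m+1,n},\ldots,f_{m+n,n})$. This system is of type $(n,m)$.
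It is shown in \cite{bdf} that $\bone$ is an isolated root of $F_{n,m}$ of
multiplicity at least $\binom{n+m}{n}$. Equality is conjectured there and proved
for $n=2$. The same paper asks whether a small real perturbation of $F_{n,m}$ can
have $\binom{n+m}{n}$ positive roots \cite[Question 1.2]{bdf}, and answers this
for $m=1$. Other systems with that many positive roots have since been
constructed \cite{bihanbinom,ww}, but the question itself is recorded as open in
\cite{bihanbinom}.

\begin{main}
\label{main:moment}
Let $n,m\geq 1$.
\begin{itemize}
\item[(a)] The root $\bone$ of $F_{n,m}$ has multiplicity exactly
$\binom{n+m}{n}$.
\item[(b)] If $n=2$ or $m=2$, then there are arbitrarily small real perturbations
of the coefficients of $F_{n,m}$ with $\binom{n+m}{n}$ nondegenerate positive
roots, all arbitrarily close to $\bone$.
\end{itemize}
\end{main}

\noindent
We leave open whether (b) holds when $n$ and $m$ are both at least $3$.

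\section{Examples}
\label{sec:examples}

\subsection{A Root of Multiplicity Seven}
\label{sub:seven}
The monomials of \eqref{eq:seven} are $x^5y$, $x^5$, $x^2y^2$, $y^5$, and $y$.
The second polynomial factors as
\[ f_2=(y-1)\bigl(4x^5-y(y+1)(y^2+1)\bigr). \]
So the multiplicity at $(1,1)$ is the sum of the orders of $f_1$ along the line
$y=1$ and along the curve $\Gamma$ defined by the second factor.

On the line we have $f_1=14x^5-10x^2-4$, which has a simple root at $x=1$.

The curve $\Gamma$ is smooth at $(1,1)$, with local parameter $y-1$. Put
$w:=(y+y^{-1})/2$ and $v:=x^2/y$. Then
\[ y^2+1=2wy,\qquad (y+1)^2=2(w+1)y,\qquad y^5+y=(4w^2-2)y^3 . \]
On $\Gamma$ we have $2x^5=wy^2(y+1)$. It follows that
$x^5(y+1)=w(w+1)y^3$ and $v^5=w^2(w+1)/2$. In terms of $\eta:=w-1$, we obtain
on $\Gamma$
\[ \frac{f_1}{10y^3}=\frac{4+7w-w^2}{10}-v=1+\frac{\eta}{2}-\frac{\eta^2}{10}-v,
\qquad v^5=1+\frac52\eta+2\eta^2+\frac12\eta^3 . \]
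On the other hand,
\[ \Bigl(1+\frac{\eta}{2}-\frac{\eta^2}{10}\Bigr)^5
=1+\frac52\eta+2\eta^2+\frac14\eta^3+O(\eta^4). \]
Since $v=1$ at $(1,1)$, the restriction of $f_1$ to $\Gamma$ is a unit times
$\eta^3$. Now $\eta=(y-1)^2/(2y)$, so this restriction has order $6$. The
multiplicity is therefore $1+6=7$.

\begin{rem}
It is expected in \cite{bdf} that $\binom{n+m}{n}$ bounds the multiplicity of
every convenient and Newton nondegenerate root. Our example does not contradict
this, but shows that the hypothesis cannot be dropped. Indeed, $f_1$ is smooth at
$(1,1)$. If the root were convenient and nondegenerate, its multiplicity would be
at most the larger of the two intercepts of the Newton diagram of $f_2$ at
$(1,1)$. By Haj\'os' lemma it would then be at most $4$.
\end{rem}

\subsection{Comparison with Earlier Bounds}
The following table shows what is now known about $M(n,2)$ for small $n$. The
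bound $(n+2)^2$ requires the nondegeneracy hypotheses of \cite{bdf}.
\[
\begin{array}{l|cccc}
n & 2&3&4&5\\ \hline
\text{lower bound} & 7&10&15&21\\
\text{Main Theorem \ref{main:bound}} & 7&15&26&40\\
(n+2)^2 \text{ (conditional)} & 16&25&36&49\\
\text{upper bound in \eqref{eq:known}} & 2^{10}3^5&2^{15}4^6&2^{21}5^7&2^{28}6^8
\end{array}
\]

\section{Background and Terminology}
\label{sec:back}

\subsection{Local Intersection Numbers}
For holomorphic germs $f,g$ at a point $p$ of a smooth surface, $I_p(f,g)$
denotes their intersection number and $\Jac(f,g)$ their Jacobian determinant in
local coordinates. We let $\kappa(f)$ be the Milnor number of $f$ at $p$, which
is $0$ when $df(p)\neq 0$. We will use the conservation of intersection numbers
under small perturbations, as well as the following two classical results.

\begin{lemma}[L\^e--Greuel, Teissier \cite{le,greuel,teissier}]
\label{lemma:le}
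Suppose $f(p)=g(p)=0$ and both $I_p(f,g)$ and $\kappa(f)$ are finite. Then
$I_p(f,\Jac(f,g))=I_p(f,g)+\kappa(f)-1$. \qed
\end{lemma}

\begin{lemma}[Weighted B\'ezout, cf.\ {\cite[\S 12]{agv}}]
\label{lemma:weighted}
Give $z_1,\ldots,z_n$ positive integer weights $w_1,\ldots,w_n$. Let
$P_1,\ldots,P_n$ be weighted homogeneous polynomials of positive degrees
$d_1,\ldots,d_n$ whose only common zero is the origin, and set
$R:=\prod d_i/\prod w_i$.
\begin{enumerate}
\item If a convergent series of terms of degree greater than $d_i$ is added to
each $P_i$, then the origin is a root of multiplicity $R$.
\item If terms of degree less than $d_i$ are added to each $P_i$, then the system
has exactly $R$ roots in $\C^n$, counting multiplicities. \qed
\end{enumerate}
\end{lemma}

\subsection{Gale Duality}
A system of codimension two can be moved to the projective plane, whatever the
value of $n$.

\begin{dfn}
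A {\em Gale datum} consists of nonzero linear forms $\ell_1,\ldots,\ell_{n+3}$ on
$\C^3$ and vectors $\beta_1,\ldots,\beta_{n+3}$ which span $\C^2$ and sum to
zero. It defines a pair of rational $1$-forms on $\Pro^2$,
\[ (\omega_1,\omega_2):=\sum_j\beta_j\,\frac{d\ell_j}{\ell_j}. \]
If $p\in\Pro^2$ lies on none of the lines $\ell_j=0$, we let
$\varphi=(\varphi_1,\varphi_2)$ be the germ at $p$ with $d\varphi_i=\omega_i$ and
$\varphi(p)=0$. We call $I_p(\varphi_1,\varphi_2)$ the {\em multiplicity} of the
datum at $p$.
\end{dfn}

The lines are allowed to be concurrent, or even equal. The next lemma is a local
form of the Gale duality of \cite{bsgale,bdf}.

\begin{lemma}
\label{lemma:gale}
The multiplicity of an isolated root in $(\C^*)^n$ of a system of type $(n,2)$ is
the multiplicity of some Gale datum at some point.
\end{lemma}

\noindent
{\bf Proof:} Write $f_i=\sum_{j=1}^{n+3}c_{ij}x^{a_j}$, and rescale the variables
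so that the root is $\bone$. Since the root is isolated, the matrix $[c_{ij}]$
has rank $n$ and the $a_j$ affinely span $\R^n$. The affine relations among the
$a_j$ thus form a space of dimension $2$. Choose a basis for it, and let
$\beta_j$ be the pair of $j$th coordinates of the two basis vectors.

Let $p:=[1:\cdots:1]\in\Pro^{n+2}$. The map
$x\mapsto[x^{a_1}:\cdots:x^{a_{n+3}}]$ is linear and injective in logarithmic
coordinates. It therefore identifies the germ of $(\C^*)^n$ at $\bone$ with the
smooth germ $Y$ at $p$ cut out by the two equations $\sum_j\beta_j\log y_j=0$.
The equations $\sum_jc_{ij}y_j=0$ cut out a plane $L$ through $p$. Let $\ell_j$
be the restriction of $y_j$ to $L$. The local ring of $Y\cap L$ at $p$ is then
the quotient of the local ring of $Y$ by $\langle F\rangle$, and also the
quotient of the local ring of $L$ by $\langle\varphi_1,\varphi_2\rangle$. \qed

\section{The Role of the Jacobian Curve}
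\label{sec:jac}
Let $y_0,y_1,y_2$ be coordinates on $\C^3$, and put
$\Omega:=y_0\,dy_1\wedge dy_2+y_1\,dy_2\wedge dy_0+y_2\,dy_0\wedge dy_1$. Given a
Gale datum, the $2$-form $\ell_1\cdots\ell_{n+3}\,\omega_1\wedge\omega_2$ on
$\C^3$ has polynomial coefficients, homogeneous of degree $n+1$. Its contraction
with the Euler vector field vanishes, because $\sum\beta_j=0$. Hence
\[ \omega_1\wedge\omega_2=\frac{q\,\Omega}{\ell_1\cdots\ell_{n+3}} \]
for a form $q$ of degree $n$ which depends continuously on the datum. When
$q\neq 0$ we call the divisor $J$ of $q$ the {\em Jacobian curve}. Away from the
lines, $q$ is a unit times $\Jac(\varphi_1,\varphi_2)$.

\subsection{Generic Data}
Jacobian curves can be very singular, so we will compare them with generic ones.

\begin{lemma}
\label{lemma:generic}
Every Gale datum is a limit of Gale data with the following properties:
\begin{enumerate}
\item $J$ is a smooth curve of degree $n$.
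\item $\omega_1$ has exactly $\binom{n+1}{2}$ zeros off the lines $\ell_j=0$, all
of them simple.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof:} First move the lines into general position, and let $D$ be their
union. The sheaf $\cE:=\Omega^1_{\Pro^2}(\log D)$ is a vector bundle of rank $2$.
It is generated by the global sections $\sum b_j\,d\ell_j/\ell_j$ with
$\sum b_j=0$. Indeed, given a point, choose three of the lines, including all
those through the point and with $\ell_k$ not vanishing there. Then
$d\log(\ell_i/\ell_k)$ and $d\log(\ell_j/\ell_k)$ form a basis of the fibre. If
$h$ is the class of a line, the residue sequence gives
\[ c(\cE)=(1-h)^3(1-h)^{-(n+3)}=1+nh+\tbinom{n+1}{2}h^2 . \]

Now apply Kleiman's transversality theorem \cite{kleiman}. A general section of
the above form has $c_2(\cE)$ zeros, all simple and none on $D$. Two general
sections have no common zero, and the divisor along which they are dependent is
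smooth. This divisor is $J$, since $\Omega/(\ell_1\cdots\ell_{n+3})$ generates
$\det\cE$ locally once it is divided by a form of degree $-n$ that is a local
unit. Finally, general pairs of sections are dense among all pairs. \qed

\medskip
Assertion (2) is the simplest case of the count of critical points of a product
of powers of linear forms \cite{varchenko,ot}.

\subsection{The Local and Global Counts}
For the rest of this section, fix a Gale datum with finite multiplicity
$\mu\geq 2$ at a point $p$. The germ $\varphi$ is finite, so its Jacobian is not
identically zero. Since $\mu\geq 2$, the Jacobian vanishes at $p$. Thus
$e:=\ord_p\,q$ satisfies $1\leq e\leq n$.

No branch of $J$ at $p$ is contracted by $\varphi$. After a generic linear change
of coordinates in $\C^2$, which affects neither $\mu$ nor $J$, we may assume that
$f:=\varphi_1$ has the following property:
\begin{itemize}
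\item[$\star$:] on each branch of $J$ at $p$, the order of $f$ is the smaller of
the orders of $\varphi_1$ and $\varphi_2$, and so is finite.
\end{itemize}
Near $p$, the critical locus of $f$ lies in $J\cap\{f=0\}=\{p\}$. So
$\kappa:=\kappa(f)$ is finite, and lemma \ref{lemma:le} gives
\begin{equation}
\label{eq:le}
I_p(f,q)=\mu+\kappa-1 .
\end{equation}

\begin{thm}
\label{thm:key}
With this notation, $\mu\leq\frac{n(3n-1)}{2}+e+1$.
\end{thm}

\noindent
{\bf Proof:} We perturb the datum and count the zeros of $df$ along the new
Jacobian curve in two ways. There are four steps.

\smallskip
\noindent
{\bf (i) Localization.} Work in an affine chart centered at $p$. Let $u$ be a
linear function whose zero line is not in the tangent cone of $J$, so that
$I_p(u,q)=e$. Choose a closed ball $B$ centered at $p$, disjoint from the lines
$\ell_j=0$, such that
\[ J\cap B\cap\{f=0\}=J\cap B\cap\{u=0\}=\{p\}, \]
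and such that $f$ has no critical point in $B\setminus\{p\}$. Next choose
$\eta>0$ with $|f|>\eta$ on $J\cap\partial B$. Then choose $\delta>0$ with
$|u|>\delta$ on $J\cap B\cap\{|f|\geq\eta\}$.

Take a nearby datum as in lemma \ref{lemma:generic}, and mark its objects with a
tilde. In particular, $\tilde f$ is the primitive of $\tilde\omega_1$ on $B$
which vanishes at $p$. If the new datum is close enough to the old one, then
compactness and the conservation of intersection numbers give the following.
\begin{itemize}
\item[(a)] The lines $\tilde\ell_j=0$ miss $B$, and $|\tilde f|>\eta$ on
$\tilde J\cap\partial B$.
\item[(b)] On $\tilde J\cap B$, we have $|u|>\delta$ wherever
$|\tilde f|\geq\eta$, and $|u|<\delta$ wherever $\tilde f=0$.
\item[(c)] On $\tilde J\cap B$, the functions $\tilde f$ and $u$ have
respectively $I_p(f,q)$ and $e$ zeros, counting multiplicities.
\item[(d)] The form $\tilde\omega_1$ has exactly $\kappa$ zeros in $B$.
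\end{itemize}

\smallskip
\noindent
{\bf (ii) The local count.} Let $S:=\tilde J\cap B\cap\{|\tilde f|<\eta\}$. By
(a), $S$ is an open subset of the smooth curve $\tilde J$, and $\tilde f$ maps it
properly to the disc of radius $\eta$. By (c), this map has degree $I_p(f,q)$.
Let $\rho$ be the number of zeros in $S$ of the restriction of $\tilde\omega_1$
to $\tilde J$, counting multiplicities. The Riemann--Hurwitz formula and
\eqref{eq:le} give
\begin{equation}
\label{eq:local}
\rho=I_p(f,q)-\chi(S)=\mu+\kappa-1-\chi(S).
\end{equation}

\smallskip
\noindent
{\bf (iii) The Euler characteristic of $S$.} Let $S_0$ be a connected component
of $S$. It maps onto the disc, so it contains a zero of $\tilde f$, and there
$|u|<\delta$. On the boundary of $S_0$ we have $|\tilde f|=\eta$, and hence
$|u|>\delta$. By the maximum principle applied to $1/u$, the function $u$ must
vanish somewhere on $S_0$. So by (c), $S$ has at most $e$ components. Each is a
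noncompact connected surface and has Euler characteristic at most $1$. Therefore
\begin{equation}
\label{eq:euler}
\chi(S)\leq e .
\end{equation}

\smallskip
\noindent
{\bf (iv) The global count.} The smooth plane curve $\tilde J$ is connected, and
its canonical divisor has degree $n(n-3)$. It is not one of the lines
$\tilde\ell_j=0$, since it meets $B$. The restriction of $\tilde\omega_1$ to
$\tilde J$ is nonzero, by (ii). Its poles are simple and lie on the $n+3$ lines,
so there are at most $n(n+3)$ of them. The restriction therefore has at most
\[ n(n-3)+n(n+3)=2n^2 \]
zeros, counting multiplicities.

Every zero of $\tilde\omega_1$ off the lines is a zero of
$\tilde\omega_1\wedge\tilde\omega_2$. So it lies on $\tilde J$ and is a zero of
the restriction. By lemma \ref{lemma:generic} and (d), exactly
$\binom{n+1}{2}-\kappa$ of these points lie outside $B$. Hence
\begin{equation}
\label{eq:global}
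\rho\leq 2n^2-\binom{n+1}{2}+\kappa=\frac{n(3n-1)}{2}+\kappa .
\end{equation}
When we combine \eqref{eq:local}, \eqref{eq:euler}, and \eqref{eq:global}, the
Milnor number $\kappa$ cancels and the theorem follows. \qed

\begin{rem}
Differentiating a Gale dual system twice, which produces the number $2n^2$, is
the method of Bihan and Sottile \cite{bs} for real roots. A smooth model of the
Jacobian locus is also used for real roots in \cite{ww}. Estimating
multiplicities through Euler characteristics goes back to Gabrielov and Khovanskii
\cite{gk}. The zeros which remain in step (iv), once those of $\tilde\omega_1$
are removed, correspond to cusps of the perturbed map. So step (ii) is closely
related to the cusp formulae for plane map germs of \cite{fi,gm}.
\end{rem}

When $e$ is as large as possible, a direct argument does better.

\begin{lemma}
\label{lemma:lines}
If $e=n$ then $\mu\leq n^2+n+1$.
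\end{lemma}

\noindent
{\bf Proof:} A form of degree $n$ vanishing to order $n$ at $p$ is a product of
$n$ linear forms vanishing at $p$. So $J$ is a sum of $n$ lines through $p$,
possibly with repetitions. Let $\Lambda$ be one of them. We claim that
$f|_\Lambda$ has order at most $n+1$ at $p$.

Suppose not. Then by $\star$, the forms $\omega_1|_\Lambda$ and
$\omega_2|_\Lambda$ both vanish to order at least $n+1$ at $p$, and the first is
nonzero. No $\ell_j$ vanishes at $p$, so each has exactly one zero $p_j$ on
$\Lambda$. Our two forms have at worst simple poles at the $p_j$, and no other
poles. A nonzero form on $\Pro^1$ has two more poles than zeros. So the $n+3$
points $p_j$ are distinct, and $\omega_1|_\Lambda$ has divisor
$(n+1)p-\sum p_j$. The ratio of $\omega_2|_\Lambda$ to $\omega_1|_\Lambda$ then
has no poles, and is thus a constant $c$. Taking residues at $p_j$, we find that
the second coordinate of $\beta_j$ is $c$ times the first, for every $j$. This is
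impossible, since the $\beta_j$ span $\C^2$.

Summing the claim over the $n$ lines gives $I_p(f,q)\leq n(n+1)$, and we conclude
by \eqref{eq:le}. \qed

\section{Proofs of Our Three Main Results}
\label{sec:proofs}

\subsection{The Multiplicity Bounds}\

\smallskip
\noindent
{\bf Proof of Main Theorem \ref{main:bound}:} By lemma \ref{lemma:gale}, it
suffices to bound a finite multiplicity $\mu\geq 2$ of a Gale datum. If
$e\leq n-1$, then theorem \ref{thm:key} gives
\[ \mu\leq \frac{n(3n-1)}{2}+n=\frac{n(3n+1)}{2}. \]
If $e=n$, then lemma \ref{lemma:lines} gives
\[ \mu\leq n^2+n+1=\frac{n(3n+1)}{2}-\frac{(n-2)(n+1)}{2}, \]
which is enough because $n\geq 2$. \qed

\medskip
\noindent
{\bf Proof of Main Theorem \ref{main:seven}:} The case $n=2$ of Main Theorem
\ref{main:bound} gives $M(2,2)\leq 7$. In section \ref{sub:seven} we checked that
\eqref{eq:seven} attains this bound. \qed

\subsection{Orthogonal Polynomials and Main Theorem \ref{main:moment}}
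Substitute $x_i=\exp z_i$, and give $z_i$ weight $i$. Define polynomials $h_l(z)$
by
\[ E(u):=\exp(z_1u+\cdots+z_nu^n)=\sum_{l\geq 0}h_l(z)u^l , \]
so that $h_0=1$ and $h_l$ is weighted homogeneous of degree $l$. The polynomial
$(-1)^kf_{k,n}$ becomes the $k$th forward difference of $E$ at $u=0$. The $k$th
forward difference of $u^l$ at $0$ equals $0$ for $l<k$, and equals $k!$ for
$l=k$. Hence
\begin{equation}
\label{eq:leading}
g_k:=\frac{(-1)^k}{k!}f_{k,n}=h_k+(\text{terms of weighted degree}>k).
\end{equation}

\medskip
\noindent
{\bf Proof of Main Theorem \ref{main:moment}:} Differentiating $E$ gives the
recurrence
\[ l\,h_l=\sum_{i=1}^n i\,z_i\,h_{l-i}, \]
where $h_l:=0$ for $l<0$. If $h_{m+1},\ldots,h_{m+n}$ all vanish at $z$, then so
does every later $h_l$. In that case $E$ is a polynomial in $u$ without zeros,
which forces $z=0$. So lemma \ref{lemma:weighted} applies to
$h_{m+1},\ldots,h_{m+n}$, with
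\[ R=\frac{(m+1)\cdots(m+n)}{n!}=\binom{n+m}{n}. \]
Together with \eqref{eq:leading}, this proves (a).

For (b), it suffices to find real numbers $c_{kl}$ such that the polynomials
\[ H_k:=h_k+\sum_{l<k}c_{kl}h_l \qquad (m+1\leq k\leq m+n) \]
have $R$ distinct common zeros in $\R^n$. Indeed, these zeros are then
nondegenerate, by lemma \ref{lemma:weighted}. Put
$G_k:=g_k+\sum_{l<k}c_{kl}\eps^{k-l}g_l$. Up to a constant factor, $G_k$ is a
small real perturbation of the coefficients of $f_{k,n}$. By \eqref{eq:leading},
\[ \eps^{-k}G_k(\eps z_1,\ldots,\eps^nz_n)\longrightarrow H_k(z)
\qquad(\eps\to 0), \]
uniformly on compact subsets of $\C^n$. So for small $\eps>0$, the $G_k$ have $R$
nondegenerate real common zeros $z$, all tending to $0$ with $\eps$. These give
the required positive roots $x$.

In both cases below we use the following standard facts about the Hermite and
Chebyshev polynomials \cite{szego}. Their zeros are real, simple, and symmetric
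about the origin, and two consecutive polynomials of either family have no common
zero.

\smallskip
\noindent
{\em The case $n=2$.} Take
\[ H_{m+2}:=h_{m+2},\qquad
H_{m+1}:=h_{m+1}(z_1+1,z_2)=\sum_{j=0}^{m+1}\frac{h_{m+1-j}}{j!}. \]
The Hermite polynomials are defined by
$\exp(\xi u-u^2/2)=\sum\He_k(\xi)u^k/k!$. Thus
$h_k(\tau\xi,-\tau^2/2)=\tau^k\He_k(\xi)/k!$. Let $\xi$ be a zero of $\He_{m+2}$,
let $\xi'$ be a zero of $\He_{m+1}$, and put $\tau:=1/(\xi'-\xi)$. Since
$\tau\xi+1=\tau\xi'$, the point $z=(\tau\xi,-\tau^2/2)$ is a real common zero of
$H_{m+1}$ and $H_{m+2}$. This point determines $\tau$ up to sign, and hence the
pair $(\xi,\xi')$ up to a common sign. So we obtain at least $(m+1)(m+2)/2=R$
distinct zeros.

\smallskip
\noindent
{\em The case $m=2$.} For $3\leq k\leq n+2$, take
\[ H_3:=h_3-h_1,\qquad H_4:=h_4-h_0,\qquad H_k:=h_k\quad(k\geq 5). \]
For real $\alpha$ and $\beta$, consider the palindromic quartic
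\[ Q(u):=\bigl(1-2u\cos(\alpha+\beta)+u^2\bigr)
\bigl(1-2u\cos(\alpha-\beta)+u^2\bigr). \]
Its logarithm is $\sum_{k\geq 1}\lambda_ku^k$, where
\[ \lambda_k=-\frac{2}{k}\bigl(\cos k(\alpha+\beta)+\cos k(\alpha-\beta)\bigr)
=-\frac4k\cos k\alpha\,\cos k\beta . \]
Choose $\alpha$ and $\beta$ so that $\xi:=\cos\alpha$ is a zero of the Chebyshev
polynomial $T_{n+1}$ and $\xi':=\cos\beta$ is a zero of $T_{n+2}$. Then
$\lambda_{n+1}=\lambda_{n+2}=0$. So for $z:=(\lambda_1,\ldots,\lambda_n)$ we have
$E\equiv Q \pmod{u^{n+3}}$, and $z$ is a real common zero of the $H_k$.

The point $z$ determines $h_1(z)$ and $h_2(z)$, and hence $Q$. In turn, $Q$
determines
\[ \cos(\alpha+\beta)+\cos(\alpha-\beta)=2\xi\xi',\qquad
\cos(\alpha+\beta)\cos(\alpha-\beta)=\xi^2+\xi'^2-1 . \]
These two numbers determine $(\xi,\xi')$ up to a common sign and a transposition.
The transposition cannot occur, because $T_{n+1}$ and $T_{n+2}$ have no common
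zero. So we obtain at least $(n+1)(n+2)/2=R$ distinct zeros, and the proof is
complete. \qed

\end{document}
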